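\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}

\begin{document}

\title{Locking the collective emission of a Rydberg-blockaded single-photon source against the thermal motion of the atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Rydberg blockade allows a hot vapor to hold one collective excitation and to release it as a directed photon. Atomic motion cuts this emission short, because the phases of the atoms drift apart and the excited atoms leave the beam. We show that the three lasers which prepare the excitation can also remove both losses. A train of collective $2\pi$ pulses, applied during the emission, locks the excitation to the laser mode and has no effect once the photon has left. For ideal blockade and rapid pulses we solve the emission in closed form for any atom number and any trajectories. In a crossed-beam geometry with about $10^3$ participating atoms, we prove that the photon enters one spatial mode with probability at least $0.90$ at every temperature. The earlier echo scheme, idealized in the same way, emits at most $0.85$ into all directions together at $200\,^\circ$C, and this bound falls to $0.32$ at high temperature. In the standard one-dimensional model with optical depth $2d$, locking attains the largest possible efficiency, $d/(d+2)$, for every Doppler width. This exceeds the known retrieval optimum $1-2.9/d$ for atoms at rest. Finally, we bound the errors due to a finite pulse spacing and a finite blockade.
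\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}
A photon source for quantum communication should deliver exactly one photon into a known mode. An atomic ensemble within one Rydberg blockade radius can do so without a cavity, since the blockade admits only one excitation and collective emission gives the photon a direction \cite{Saffman2002,Dudin2012}. The scheme also works in a thermal vapor \cite{Mueller2013,Ripka2018}, but there the atomic motion limits the efficiency. Reuter \textit{et al.} \cite{Reuter2023} studied this limit numerically. They found that an echo-like delay of the last laser pulse improves the directionality, and for 1000 atoms they obtained a probability of $0.14$ for emission into a $30^\circ$ cone ($0.19$ for atoms desorbed from the walls). Later work on cold ensembles has improved the preparation step by pulse shaping \cite{Aggarwal2026}.

Two kinds of protection against motion are known. The first acts on each atom separately and cancels its Doppler phase by dressing or by transfer to an auxiliary level \cite{Finkelstein2021,Jiao2024,Shi2026,Wenniger2026}. The excitation then still leaves the beam with the atoms, unless coated walls return them coherently, as they can for ground-state spin waves \cite{Dideriksen2021}. The second kind is collective and is closest to the present work. Covolo \textit{et al.} \cite{Covolo2025} prolonged the Rabi oscillations of a blockaded ensemble by strong driving. Gupta, Mintert, and Dhar \cite{Gupta2026} protect a qubit stored in a cavity-coupled spin ensemble by modulating the phase of its bright state. These two works protect a driven or stored excitation. A source has to be protected while it radiates, and a continuous drive would excite it again after the photon has left. For the emission itself, the benchmark is the optimal retrieval of Gorshkov \textit{et al.} \cite{Gorshkov2,Gorshkov3}.

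In this paper we protect the emission with a pulse sequence that reflects the atomic state about the bright state of the lasers and leaves the ground state unchanged. Confining a state by repeated reflections is a known technique \cite{Wu2002,Facchi2004}, and so is dragging a state along with them \cite{Raimond2010}. What we add is a realization that can run during single-photon emission, together with proofs that the efficiency then has a lower bound independent of temperature and exceeds the limits of the earlier schemes. Section~\ref{Model} defines the model and the pulse sequence. In section~\ref{Methods} we reduce the dynamics to a single amplitude. Section~\ref{Results} gives upper bounds for the earlier schemes, lower bounds for the new one, and the effect of imperfect pulses. Our numbers come from evaluating the stated formulas; no simulation is used.

\section{System Setup and Model}\label{Model}
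We use the level scheme of Ref.~\cite{Reuter2023}. Lasers 1 and 2 drive a two-photon transition from the ground state $\ket{g}$ to a Rydberg state $\ket{r}$. Laser 3 couples $\ket{r}$ to a state $\ket{e}$, which decays to $\ket{g}$ at the rate $\Gamma$ by emitting light of wave number $k$. The vector $\mathbf{k}_0=\mathbf{k}_1+\mathbf{k}_2-\mathbf{k}_3$ defines the $z$ axis. The atoms follow classical trajectories $\mathbf{R}_n(t)$. We write $\ket{G}$ for the state with all atoms in $\ket{g}$, and $\ket{e_n}$ for the state with only atom $n$ in $\ket{e}$.

Let $U(\mathbf{R})$ be the product of the profiles of lasers 1 and 2. The bright state at time $t$ is $\ket{W(t)}=\sum_n b_n(t)\ket{e_n}$, where
\begin{equation}
b_n(t)=\frac{U\bm(\mathbf{R}_n(t)\bm)}{\sqrt{Z(t)}}\,e^{i\mathbf{k}_0\cdot\mathbf{R}_n(t)}
\label{bright}
\end{equation}
and $Z=\sum_nU(\mathbf{R}_n)^2$. We call singly excited states orthogonal to it dark. This refers to the lasers only, since these states can still radiate.

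We consider two geometries. The \emph{cell} is that of Ref.~\cite{Reuter2023}, with walls at $z=0$ and $z=L$ and with $U=e^{-R_\perp^2/w^2}$. For \emph{crossed beams}, laser 2 is a light sheet that intersects laser 1 far from any wall, so that $U=e^{-R^2/w^2}$. Laser 3 is then nearly parallel to laser 2 and is tilted to give $k_0=k$.

For examples we take the $^{85}$Rb parameters of Ref.~\cite{Reuter2023}: $1/\Gamma=26.2$~ns, $k=8.053\,\mu\mathrm{m}^{-1}$, $w=0.5\,\mu$m, $L=1\,\mu$m, and an observation time $T=10$~ns. At $200\,^\circ$C the rms velocity per component is $u=0.215\,\mu$m/ns and the Doppler width is $\sigma=ku=1.73\,\mathrm{ns}^{-1}$. We use the density $\rho=553\,\mu\mathrm{m}^{-3}$, which puts 1000 atoms into the part of the cell where $U\geq0.1$. We abbreviate $K=k^2w^2=16.2$.

\subsection{The excitation process}\label{Excitation}
We eliminate the intermediate level of the two-photon transition, take the light shifts as compensated, and take laser 3 as uniform over the vapor. With $\hbar=1$ the Hamiltonian is
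\begin{eqnarray}
\hat H&=&\frac12\sum_n\Big[\Omega\,U(\mathbf{R}_n)e^{i(\mathbf{k}_1+\mathbf{k}_2)\cdot\mathbf{R}_n}\ket{r}\bra{g}_n\nonumber\\
&&+\,\Omega_3e^{i\mathbf{k}_3\cdot\mathbf{R}_n}\ket{r}\bra{e}_n+\mathrm{h.c.}\Big]+\hat V,
\label{H}
\end{eqnarray}
where $\hat V$ shifts each Rydberg pair at distance $d_{n,m}$ by $C_6/d_{n,m}^6$. Until section~\ref{Imperfect} we assume \emph{ideal pulses}: the blockade is perfect, the duration is negligible, and the pulse areas are exact.

Under the blockade, lasers 1 and 2 couple $\ket{G}$ to one collective Rydberg state with the Rabi frequency $\Omega_c=\sqrt{Z}\,|\Omega|$. They do not affect the single Rydberg excitations orthogonal to it. A $\pi$ pulse of laser 3 maps this collective state to $\ket{W(t)}$. A collective $\pi$ pulse followed by a $\pi$ pulse of laser 3 therefore prepares $\ket{W(0)}$.

We then apply a \emph{kick} at each of the times $\Delta t/2$, $3\Delta t/2,\dots$. A kick consists of three pulses:
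\begin{enumerate}
\item a $\pi$ pulse of laser 3, which takes $\ket{e}$ to $\ket{r}$;
\item a collective $2\pi$ pulse of lasers 1 and 2;
\item the inverse of the first pulse.
\end{enumerate}
The $2\pi$ pulse changes the sign of both states of the driven two-level system. After removing a global sign, the kick acts as
\begin{equation}
\ket{G}\to\ket{G},\quad\ket{W(t)}\to\ket{W(t)},\quad\ket{D}\to-\ket{D}
\label{kick}
\end{equation}
for every dark state $\ket{D}$. If the photon has not yet been emitted, the blockade prevents a second excitation. If it has, the ensemble completes one Rabi cycle and returns to $\ket{G}$ before laser 3 acts. The kicks can thus be applied without knowing the emission time, and they create no second photon.

\subsection{The decay process}\label{Decay}
Between kicks, let $x_n(t)$ be the amplitude of $\ket{e_n}$ with no photon present. The amplitude for emission into the direction $\hat{\mathbf{n}}$ is
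\begin{equation}
(Bx)(\hat{\mathbf{n}})=\sqrt\Gamma\sum_ne^{-ik\hat{\mathbf{n}}\cdot\mathbf{R}_n(t)}x_n.
\end{equation}
Norms and scalar products of functions of $\hat{\mathbf{n}}$ are averages over the unit sphere. Then $(B^\dagger B)_{n,m}=\Gamma\sinc(kd_{n,m})$, and
\begin{equation}
\dot x=-Mx,\qquad M=\tfrac12B^\dagger B+iJ.
\label{decay}
\end{equation}
For $J=0$ this is the decay equation of Ref.~\cite{Reuter2023}. We allow any smooth Hermitian matrix $J(t)$, which can contain the coherent dipole-dipole interaction. As in that work, an atom that hits a wall is removed together with its amplitude.

The probability of collecting the photon is
\begin{equation}
\eta=\int_0^T\|\Pi Bx\|^2dt,
\end{equation}
where $\Pi$ projects onto a cone or onto one spatial mode. We write $\eta_{\rm all}$ for $\Pi=1$.

\section{Analytical methods}\label{Methods}
We first solve the dynamics for fixed trajectories and then average over the gas.

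\subsection{Particle distribution and averages}\label{Averages}
The initial positions form a Poisson process of density $\rho$, and the atoms move ballistically with independent Maxwell-Boltzmann velocities. We denote the average by $\E$. To work with finitely many atoms, we keep those that start within a large radius and let this radius go to infinity after all other limits. The sums over atoms converge uniformly on $[0,T]$, because $\E\sum_n\sup_tU\bm(\mathbf{R}_n(t)\bm)$ is finite.

For crossed beams the mean of $Z$ is $Z_0=\rho(\pi/2)^{3/2}w^3$. A Gaussian integral gives $\E[\sqrt Z\,Bb]=\sqrt{\kappa Z_0}\,\varphi$, with the normalized mode and the collective rate
\begin{equation}
\varphi\propto e^{-K(1-\cos\theta)/2},\qquad\kappa=\frac{4\Gamma Z_0}{K}(1-e^{-2K}).
\label{mode}
\end{equation}
In the example $Z_0=136$ and $\kappa=33.6\,\Gamma=1.28\,\mathrm{ns}^{-1}$. The number of participating atoms is $(\rho\int U)^2/Z_0=8Z_0\approx1090$.

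\subsection{Effective description of the kicked dynamics}\label{Effective}
Motion and reabsorption transfer amplitude from the bright state to dark states. Each kick reverses the dark amplitude, so the transfer in the next interval cancels it. Let $\beta(t)=B(t)b(t)$ be the radiation pattern of the bright state.

\emph{Result 1.} Consider any finite set of smooth trajectories with $Z(t)>0$, any $J(t)$, and any $\Pi$. Then $|\eta-\eta_0|\leq C\Delta t$, where $C$ does not depend on $\Delta t$ and
\begin{eqnarray}
\eta_0&=&\int_0^T\|\Pi\beta(t)\|^2P(t)\,dt,\label{locked}\\
P(t)&=&e^{-\int_0^t\|\beta\|^2dt'}\prod_{n:\,t_n<t}\left[1-|b_n(t_n^-)|^2\right].
\label{survival}
\end{eqnarray}
Here $t_n$ is the time at which atom $n$ hits a wall.

The proof and an expression for $C$ are in Appendix~\ref{AppA}. We call the limit $\Delta t\to0$ the \emph{locked} source. An echo makes the state phase matched at one instant, whereas the locked state is phase matched at all times. Its weights also follow the beam profile, so atoms that leave the beam hand their share of the excitation to atoms that enter it. The velocities and $J$ affect the phase of the bright amplitude, but the rates in Eq.~(\ref{locked}) depend only on the instantaneous positions.

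\section{Results}\label{Results}
We first determine how well the earlier schemes can do when they too are given ideal pulses. We then evaluate the locked source, show that it is optimal in one dimension, and estimate the pulse errors.

\subsection{Limits of a fixed target state}\label{Limits}
Suppose that a singly excited state is prepared and then decays according to Eq.~(\ref{decay}) with $J=0$. During the decay we allow \emph{single-atom control}, by which we mean arbitrary unitary operations among the excited levels of each atom. This includes the rephasing and dressing operations of Refs.~\cite{Finkelstein2021,Jiao2024,Shi2026,Wenniger2026}. Let $\lambda$ be the value of $\int_0^T\|Bx\|^2dt$ when $x$ evolves without the damping term.

\emph{Result 2.} For every initial state and every single-atom control,
\begin{equation}
\eta_{\rm all}\leq f(\lambda),\quad
f(\lambda)=\begin{cases}\lambda/(1+\lambda/4)^2,&\lambda\leq4,\\1,&\lambda>4.\end{cases}
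\label{ceiling}
\end{equation}
Since $f$ is concave, $\E\eta_{\rm all}\leq f(\E\lambda)$.

The proof is in Appendix~\ref{AppC}, where we also evaluate $\E\lambda$ for crossed beams in two cases. The first is the family of echo states of the type used in Ref.~\cite{Reuter2023}, $x_n(0)\propto U\bm(\mathbf{R}_n(t_1)\bm)e^{i\mathbf{k}_0\cdot\mathbf{R}_n(t_W)}$, which decay freely. For all $t_1$ and $t_W$,
\begin{equation}
\E\lambda\leq\Gamma T+\frac{\sqrt\pi}{\sigma}\left(\sqrt{\frac{\kappa Z_0}{Z_0-1}}+\sqrt{\frac{\Gamma}{Z_0}}\right)^2,
\label{echo}
\end{equation}
provided $Z_0\geq13$. In the example this gives $\E\lambda\leq1.75$ and $\E\eta_{\rm all}\leq0.85$.

The second case allows arbitrary initial phases and arbitrary single-atom control, with $|x_n(0)|=|b_n(t_1)|$ for some $t_1\leq0$. Then
\begin{equation}
\E\lambda\leq\Gamma T+\frac{8\Gamma Z_0^2}{Z_0-1}\,\frac{\arsinh(\sqrt2\,uT/w)}{\sqrt\pi\,\sigma}.
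\label{single}
\end{equation}
This bound is too crude to be useful at $200\,^\circ$C, but it settles the dependence on temperature. As $u\to\infty$, only the independent-atom term $\Gamma T$ remains. No single-atom control can therefore preserve the collective enhancement in this limit.

\subsection{Photon emission of the locked source}\label{Emission}
For crossed beams the positions have the same distribution at all times and at all temperatures. Together with Result 1, this gives our main result (Appendix~\ref{AppB}).

\emph{Result 3.} For crossed beams, let $\Pi$ project onto the mode $\varphi$ and define
\begin{equation}
\gamma=\Gamma\,\frac{Z_0}{Z_0-1}\left(1+\frac{10}{K}\right).
\label{gamma}
\end{equation}
If $Z_0\geq13$ and $\gamma\leq\kappa$, then at every temperature and for every $J$
\begin{equation}
\E\eta_0\geq\tanh\left(\frac{\kappa T}{4}\right)\left(1-\frac{\gamma}{\kappa}\right)^2.
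\label{main}
\end{equation}

The bound includes all fluctuations due to the finite number of atoms. Temperature only determines how fast the kicks have to be. In the example $\gamma=1.63\,\Gamma$, so $\E\eta_0\geq0.90$. The locked source thus emits more into one fixed mode than any echo state emits into the full solid angle. The gap between the two bounds widens when independent-atom emission is negligible. For $\Gamma\to0$ at fixed $\kappa$, they become $0.99$ and $0.75$.

A fraction $0.886$ of the mode $\varphi$ lies within $30^\circ$ of the axis. By the Cauchy-Schwarz inequality, the mean probability $\eta_c$ for this cone obeys $\sqrt{0.90}\leq\sqrt{0.886\,\eta_c}+\sqrt{0.114\,(1-\eta_c)}$, so $\eta_c\geq0.61$.

These bounds are conservative. For an estimate we can use the \emph{continuum approximation}, in which the sums in Eqs.~(\ref{locked}) and (\ref{survival}) are replaced by their means. It gives $\kappa/(\kappa+\Gamma)=0.97$ for the mode and $0.86$ for the cone.

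In the cell, the laser profile does not vanish at the walls. Each collision then removes part of the excitation, and locking cannot prevent this. In the continuum approximation, the probability for the $30^\circ$ cone is still at least $0.6$ (Appendix~\ref{AppD}). Reference~\cite{Reuter2023} reports $0.14$, or $0.19$ per prepared single excitation. Part of this difference comes from our ideal pulses, since that simulation includes a finite blockade and finite pulse durations. The gain due to locking alone is shown by the crossed-beam entries of Tab.~\ref{Table}, which all assume ideal pulses.

\begin{table}[t]
\caption{Probability of emission within 10~ns for the parameters of section~\ref{Model}. The temperature is $200\,^\circ$C unless indicated. A star marks the continuum approximation. The first entry is the simulation result of Ref.~\cite{Reuter2023}, and the remaining entries are proved bounds.}
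\label{Table}
\begin{ruledtabular}
\begin{tabular}{llll}
Geometry&Scheme&Collection&Value\\
\hline
Cell&Ref.~\cite{Reuter2023}&$30^\circ$ cone&$0.14$\\
Cell&locked&$30^\circ$ cone&$\geq0.6^*$\\
Crossed&any echo state&all directions&$\leq0.85$\\
Crossed&single-atom, $u\to\infty$&all directions&$\leq0.32$\\
Crossed&locked, any $u$&one mode&$\geq0.90$\\
Crossed&locked, any $u$&one mode&$0.97^*$\\
Crossed&locked, any $u$&$30^\circ$ cone&$\geq0.61$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Optimality of the pulse sequence}\label{Optimal}
We now turn to the one-dimensional model of Refs.~\cite{Gorshkov2,Gorshkov3}, which describes a wide beam and includes the propagation of the photon through the vapor. The amplitude $x(z,\delta)$ depends on the scaled position $z\in[0,1]$ and on a Gaussian Doppler shift $\delta$ of width $\sigma$. It obeys $\dot x=-Mx$ with
\begin{equation}
Mx=\left(\frac\Gamma2+i\delta\right)x+\kappa_1\int_0^z\bar x(z')\,dz',
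\label{oneD}
\end{equation}
where the bar is the average over $\delta$. Here $\kappa_1=d\Gamma/2$, and $2d$ is the optical depth without Doppler broadening. For $\sigma=0$, optimizing the spin wave and the control pulse gives a retrieval error of $2.9/d$ at large $d$ \cite{Gorshkov2}. Doppler broadening adds a further error \cite{Gorshkov3}.

\emph{Result 4.} In this model the locked source has
\begin{equation}
\eta_0=\frac{d}{d+2}\left[1-e^{-(\kappa_1+\Gamma)T}\right]
\label{optimum}
\end{equation}
for every $\sigma$. No control that conserves the number of excitations can exceed $d/(d+2)$.

To see this, note that the bright state is $b=1$ and the output flux is $\kappa_1|\langle b,x\rangle|^2$, while the loss flux is $\Gamma\|x\|^2$. The output is therefore at most a fraction $\kappa_1/(\kappa_1+\Gamma)=d/(d+2)$ of the total decay. Equality holds when $x$ is proportional to $b$, and by Appendix~\ref{AppA} locking enforces this.

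The error is thus $2/d$ instead of $2.9/d$, and there is no Doppler term. This does not contradict Ref.~\cite{Gorshkov2}, which optimizes over single-atom control. There the emitted light distorts the spin wave as it propagates. The kicks undo this distortion, which requires the interaction between the atoms.

In this model we also obtain an explicit bound for a finite train. The example has $\kappa_1=\pi\rho\Gamma L/k^2=1.02\,\mathrm{ns}^{-1}$, so $d=54$ and $d/(d+2)=0.96$. Fifty kicks spaced by $0.1$~ns already guarantee $\eta\geq0.92$ (Appendix~\ref{AppA}), although the Doppler-broadened optical depth is only $1.5$.

\subsection{Imperfect pulses and two-photon emission}\label{Imperfect}
Two errors remain even for very short pulses. The area $A=\pi\sqrt{Z/\E Z}$ of a nominal $\pi$ pulse fluctuates with the positions of the atoms, and the blockade shift is finite. Following the idea of Ref.~\cite{Beterov2013}, we build the $2\pi$ pulse from two identical robust inversions. For each we use the iterated composite pulse of Ref.~\cite{Tycko1984}, with $3^\ell$ elements.

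Let $V$ be the smallest pair shift, and let the pulse durations tend to zero at fixed $A$ and $\Omega_c/V$. Appendix~\ref{AppE} shows that one kick then differs in norm from Eq.~(\ref{kick}) by at most
\begin{equation}
\epsilon=2\left|\cos\frac A2\right|^{3^\ell}+2\cdot3^\ell\,(\sqrt2+1.15A)\frac{\Omega_c}{V}.
\label{eps}
\end{equation}
For the preparation and $m$ kicks, with $\epsilon$ the largest of their errors, the efficiency changes by at most $2(m+1)\epsilon$. The probability of more than one photon is at most $(m+1)^2\epsilon^2$. For almost every finite configuration, both become arbitrarily small if we first increase $\ell$ and then $C_6$. The ideal results are therefore limits of the dynamics generated by Eq.~(\ref{H}).

The area error is harmless: for a $5\%$ deviation of $Z$ and $\ell=1$, the first term is about $10^{-4}$. The blockade is the demanding condition, since the sequence needs $\sigma,\kappa\ll1/\Delta t\ll\Omega_c\ll V$. The $40S$ state of Ref.~\cite{Reuter2023} has a shift of only $4\,\mathrm{ns}^{-1}$ at $1\,\mu$m and is far from this regime. We have not shown that a particular higher state reaches it in a hot vapor. That would require a treatment of level mixing and collisions, which are outside the model.

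\section{Conclusion}\label{Conclusion}
We have shown that a blockaded ensemble can be held in its phase-matched state throughout the emission, without additional lasers and without producing a second photon. Away from walls, the efficiency then has a lower bound that does not depend on temperature. This bound exceeds what any echo state of the earlier type can emit at the same parameters, and no single-atom control keeps its collective enhancement at high temperature. In one dimension the sequence is optimal and improves on optimal linear retrieval even for atoms at rest.

Within the model, Doppler dephasing and the transit through the beam are therefore not fundamental limits on the efficiency. They determine how fast the pulses and how strong the blockade must be. A natural next step is to find how much of the gain survives with a few kicks of finite duration at a realistic blockade strength, a problem suited to numerical optimal control.

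\appendix

\section{Kicked dynamics}\label{AppA}
Write $\mathcal{D}=\partial_t+M$. Define $a(t)$ by $a(0)=1$ and $\dot a=-\langle b,\mathcal{D}b\rangle a$. When atom $n$ hits a wall, let $Q_n$ delete its component and multiply $a$ by $\|Q_nb\|$, so that $ab$ turns into $Q_nab$. Since $\re\langle b,\dot b\rangle=0$ and $J$ is Hermitian, $|a|^2=P$. The residual
\begin{equation}
y=\mathcal{D}(ab)=a\,(1-bb^\dagger)\mathcal{D}b
\end{equation}
is dark at all times.

Let $\tau(t)$ be $t$ minus the nearest multiple of $\Delta t$. It vanishes at $t=0$ and jumps from $\Delta t/2$ to $-\Delta t/2$ at each kick. A kick keeps $b$ and reverses $y$. Hence
\begin{equation}
x^{(1)}=ab-\tau y
\end{equation}
satisfies the initial condition and the kick rule exactly. Between kicks $\mathcal{D}x^{(1)}=-\tau\mathcal{D}y$.

Solutions of Eq.~(\ref{decay}) obey $\partial_t\|x\|^2=-\|Bx\|^2$. Kicks preserve the norm and wall collisions cannot increase it. A solution started at any time with norm $c$ therefore has $(\int\|Bx\|^2dt)^{1/2}\leq c$. By Duhamel's formula, $x-x^{(1)}$ is a superposition of such solutions, with the source $\tau\mathcal{D}y$ and with one further source at each collision. The triangle inequality gives $(\int_0^T\|Bx-a\beta\|^2dt)^{1/2}\leq C\Delta t/2$, where
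\begin{eqnarray}
C&=&\int_0^T\|\mathcal{D}y\|\,dt+\sum_{t_n<T}\|y(t_n^+)-Q_ny(t_n^-)\|\nonumber\\
&&+\Big(\int_0^T\|By\|^2dt\Big)^{1/2}.
\end{eqnarray}
Both $Bx$ and $a\beta$ have time-integrated norm at most one, so $|\eta-\eta_0|\leq C\Delta t$. This proves Result 1. The error estimate uses only $M+M^\dagger\geq B^\dagger B$ and $C<\infty$. It therefore also covers Eq.~(\ref{oneD}), with $Bx=\sqrt{\kappa_1}\langle b,x\rangle$.

For the finite train in that model we go one order further. The function
\begin{equation}
x^{(2)}=x^{(1)}+\left(\frac{\tau^2}{2}-\frac{\Delta t^2}{8}\right)\mathcal{D}y
\end{equation}
also obeys the kick rule, because the new term vanishes at the kicks. It satisfies $\mathcal{D}x^{(2)}=(\tau^2/2-\Delta t^2/8)\mathcal{D}^2y$. Here $a=e^{-(\kappa_1+\Gamma)t/2}$ and $\mathcal{D}^jy=aX^{j+1}b$, with $X=M-(\kappa_1+\Gamma)/2$. Direct calculation gives
\begin{eqnarray}
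Xb&=&i\delta+\kappa_1(z-\tfrac12),\nonumber\\
X^2b&=&-\delta^2+i\delta\kappa_1(z-1)+\kappa_1^2(\tfrac{z^2}{2}-z+\tfrac14),\nonumber\\
X^3b&=&-i\delta^3+\kappa_1[\delta^2(\tfrac32-z)-\sigma^2z]\nonumber\\
&&+\,i\delta\kappa_1^2(\tfrac{z^2}{2}-\tfrac{3z}{2}+\tfrac34)\nonumber\\
&&+\,\kappa_1^3(\tfrac{z^3}{6}-\tfrac{3z^2}{4}+\tfrac{3z}{4}-\tfrac18).
\end{eqnarray}
The norms $X_j=\|X^jb\|$ thus obey $X_1^2=\sigma^2+\kappa_1^2/12$ and
\begin{eqnarray}
X_2&\leq&\sqrt3\,\sigma^2+\sigma\kappa_1+\kappa_1^2/4,\\
X_3&\leq&\sqrt{15}\,\sigma^3+\tfrac{\sqrt{11}}{2}\sigma^2\kappa_1+\tfrac34\sigma\kappa_1^2+\tfrac18\kappa_1^3.\nonumber
\end{eqnarray}
We apply the Duhamel argument to the loss $1-\eta=\Gamma\int_0^T\|x\|^2dt+\|x(T)\|^2$ and obtain
\begin{eqnarray}
\sqrt{1-\eta}&\leq&\left[\sqrt{1+\frac{\Delta t^2X_1^2}{4}}+\frac{\Delta t^2X_2}{8}\right]\sqrt{1-\eta_0}\nonumber\\
&&+\frac{\Delta t^2}{8}\left(X_2+\frac{2X_3}{\kappa_1+\Gamma}\right).
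\end{eqnarray}
The first line bounds the loss of $x^{(2)}$. The second collects its initial mismatch and its residual. With time in ns, the example has $X_1^2\leq3.1$, $X_2\leq7.3$, and $X_3\leq27$. For $\Delta t=0.1$ and $T=5$ we find $\sqrt{1-\eta}\leq1.013\times0.202+0.073$, so $\eta\geq0.92$.

\section{Average efficiency for crossed beams}\label{AppB}
We first show that $\E\|\beta-\sqrt\kappa\,\varphi\|^2\leq\gamma$ at each time. Write $\beta=F/\sqrt Z$, where
\begin{equation}
F(\hat{\mathbf{n}})=\sqrt\Gamma\sum_nU(\mathbf{R}_n)e^{i(\mathbf{k}_0-k\hat{\mathbf{n}})\cdot\mathbf{R}_n}.
\end{equation}
Weighting a Poisson process by $e^{-sZ}$ gives a Poisson process of density $\rho e^{-sU^2}$ \cite{Kingman1993}. Denote its average by $\E_s$, and let $\Lambda(s)=\E e^{-sZ}$ and $F_s=\E_sF$. For any $Y\geq0$,
\begin{equation}
\E[Y/Z]=\int_0^\infty\Lambda(s)\,\E_sY\,ds.
\label{tilt}
\end{equation}

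We have $-\ln\Lambda=\rho\int(1-e^{-sU^2})\,d^3R$. With $q=e^{-2z^2/w^2}$, the transverse integral equals
\begin{equation}
\frac{\pi w^2}{2}\int_0^{sq}\frac{1-e^{-p}}{p}\,dp\geq\frac{\pi w^2}{2}\,q\ln(1+s).
\end{equation}
Here we used $(1-e^{-p})/p\geq1/(1+p)$ and the concavity of the logarithm. Thus $\Lambda\leq(1+s)^{-Z_0}$ and $\E[1/Z]\leq1/(Z_0-1)$. Since $\E Z^{-1/2}\geq Z_0^{-1/2}$, it follows that
\begin{equation}
\E\big(\sqrt{Z_0/Z}-1\big)^2\leq\frac{1}{Z_0-1}.
\label{norm}
\end{equation}

Next, $\|F_s-F_0\|\leq\sqrt\Gamma\,s\rho\int U^3=\sqrt\Gamma\,s\,(2/3)^{3/2}Z_0$. For $Z_0\geq13$ this gives
\begin{eqnarray}
\int_0^\infty\Lambda\|F_s-F_0\|^2ds&\leq&\frac{(16/27)\,\Gamma Z_0^2}{(Z_0-1)(Z_0-2)(Z_0-3)}\nonumber\\
&\leq&\Gamma/Z_0.
\label{bias}
\end{eqnarray}
Campbell's formula \cite{Kingman1993} gives the variance
\begin{equation}
\E_s\|F-F_s\|^2=\Gamma\rho\int U^2e^{-sU^2}=-\Gamma\Lambda'/\Lambda,
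\label{variance}
\end{equation}
which contributes exactly $\Gamma$ in Eq.~(\ref{tilt}). Hence $\xi=(F-F_0)/\sqrt Z$ obeys $\E\|\xi\|^2\leq\Gamma'$, where $\Gamma'=\Gamma Z_0/(Z_0-1)$.

The overlap of one term of $F$ with $\varphi$ is at most $\sqrt\Gamma\,U$ times the angular mean of $\varphi$. The square of this mean is $(2/K)\tanh(K/2)$. The same two estimates therefore give $\E|\langle\varphi,\xi\rangle|^2\leq2\Gamma'/K$. We now expand the squared norm of
\begin{equation}
\beta-\sqrt\kappa\,\varphi=\xi+\sqrt\kappa\,\big(\sqrt{Z_0/Z}-1\big)\varphi
\end{equation}
and use Eq.~(\ref{norm}) with $\kappa/(Z_0-1)\leq4\Gamma'/K$. This yields
\begin{equation}
\E\|\beta-\sqrt\kappa\,\varphi\|^2\leq\Gamma'\left(1+\frac{4\sqrt2+4}{K}\right)\leq\gamma.
\label{fluct}
\end{equation}

It remains to pass from this equal-time estimate to the efficiency. Let $\alpha=\sqrt P$ and $\alpha_0=e^{-\kappa t/2}$. Without walls,
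\begin{eqnarray}
-\partial_t(\alpha_0\alpha)&=&\tfrac12(\kappa+\|\beta\|^2)\,\alpha_0\alpha\\
&=&\left[\sqrt\kappa\re\langle\varphi,\beta\rangle+\tfrac12\|\beta-\sqrt\kappa\,\varphi\|^2\right]\alpha_0\alpha.\nonumber
\end{eqnarray}
Define $O=\int_0^T\sqrt\kappa\,\alpha_0\alpha\re\langle\varphi,\beta\rangle\,dt$. We integrate the last equation and use $\alpha\leq1$ and Eq.~(\ref{fluct}) to find
\begin{equation}
\E O\geq[1-\alpha_0(T)]\,(1-\gamma/\kappa).
\end{equation}
The Cauchy-Schwarz inequality gives $O^2\leq[1-\alpha_0(T)^2]\,\eta_0$. With $\E O^2\geq(\E O)^2$ we obtain Eq.~(\ref{main}). No correlation between different times was needed, which is why the velocities do not appear.

\section{Upper bounds without locking}\label{AppC}
We pass to the interaction picture of the single-atom control, in which $\dot x=-\frac12\tilde B^\dagger\tilde Bx$ and $\lambda=\int_0^T\|\tilde Bx(0)\|^2dt$. An atom that hits a wall can be kept in $x$, with its column of $\tilde B$ set to zero. Let $I=\int_0^T\tilde B^\dagger\tilde Bx\,dt$ and $p=\re\langle x(0),I\rangle$. Since $x(T)=x(0)-I/2$,
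\begin{equation}
\eta_{\rm all}=1-\|x(T)\|^2=p-\tfrac14\|I\|^2\leq p-\tfrac14p^2.
\end{equation}
The Cauchy-Schwarz inequality gives $p^2\leq\lambda\eta_{\rm all}$. Combining the two, $0\leq p\leq\lambda/(1+\lambda/4)$. For $\lambda\leq4$ the function $p-p^2/4$ increases on this interval, which proves Eq.~(\ref{ceiling}).

For an echo state we apply Eq.~(\ref{tilt}) to the positions at time $t_1$, which are independent of the velocities. At time $t$, each term of $F$ carries the additional factor $e^{i\mathbf{v}_n\cdot\mathbf{Q}}$, with
\begin{equation}
\mathbf{Q}=\mathbf{k}_0(t_W-t_1)-k\hat{\mathbf{n}}(t-t_1).
\end{equation}
The variance (\ref{variance}) is unchanged and contributes $\Gamma T$ to $\E\lambda$. The squared mean $|F_s(\hat{\mathbf{n}})|^2$ is multiplied by $e^{-u^2Q^2}$, whose time integral is at most $\sqrt\pi/\sigma$ for each $\hat{\mathbf{n}}$. By Eq.~(\ref{bias}) and the triangle inequality, $\int\Lambda\|F_s\|^2ds$ is at most the squared bracket in Eq.~(\ref{echo}).

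Under single-atom control and without damping, the amplitude of $\ket{e_n}$ never exceeds $|b_n(t_1)|$. Hence
\begin{equation}
\lambda\leq\Gamma T+\Gamma\int_0^T\sum_{n\neq m}\frac{|b_n(t_1)b_m(t_1)|}{k\,d_{n,m}(t)}\,dt.
\end{equation}
Omitting atoms $n$ and $m$ from $Z$ increases each term. The mean of the sum is then at most $\E[1/Z]\,(\rho\int U)^2$ times the mean of $1/(kd_{n,m})$ for a Gaussian separation. Its variance per component is $w^2+2u^2(t-t_1)^2\geq w^2+2u^2t^2$, so this mean is at most $\sqrt{2/\pi}/(k\sqrt{w^2+2u^2t^2})$. Integration over $t$ gives Eq.~(\ref{single}).

\section{The cell in the continuum approximation}\label{AppD}
The fraction of atoms that have not yet hit a wall is $S(t)=\E\max(0,1-|v_z|t/L)$. It obeys $\dot S\geq-\gamma_w$, with $\gamma_w=\sqrt{2/\pi}\,u/L=0.172\,\mathrm{ns}^{-1}$. In the continuum approximation the product in Eq.~(\ref{survival}) equals $S$. The emission consists of the isotropic rate $\Gamma$ and a coherent part, whose rate per unit of $c=\cos\theta$ is
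\begin{equation}
\kappa_1S\,Ke^{-K(1-c^2)/2}\,|\chi(k_0-kc)|^2.
\end{equation}
Here $k_0=7.75\,\mu\mathrm{m}^{-1}$ for the lasers of Ref.~\cite{Reuter2023}, and $\chi$ is the characteristic function of the $z$ distribution of the remaining atoms.

This distribution is symmetric and unimodal, so $|\chi(q)|^2\geq1-q^2L^2/12$. Its maximum is $\Pr(|v_z|t\leq L/2)/(SL)\leq4/(3L)$. The last inequality is elementary when $|v_z|$ is uniform on an interval starting at zero, and the thermal distribution is a mixture of such laws. Integration by parts then gives $|\chi(q)|\leq8/(3|q|L)$.

The integral of $Ke^{-K(1-c^2)/2}$ from $0$ to $c$ is $\sqrt{2K}e^{-K(1-c^2)/2}\mathcal{F}(c\sqrt{K/2})$, where $\mathcal{F}$ is Dawson's function. The cone has weight $0.91$ and the rest of the forward hemisphere has weight $0.17$. With the bounds on $\chi$, the coherent rate into the cone is at least $0.86\,\kappa_1S$. The coherent rate into all other directions is at most $0.23\,\kappa_1S$.

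Lowering the first rate and raising the second can only lower $\eta_0$. With $\nu=1.09\,\kappa_1$ and $Y(t)=\int_0^tS\,dt'$, we thus have
\begin{equation}
\eta_0\geq\frac{0.86}{1.09}\int_0^T\nu S^2e^{-\nu Y}(1-\Gamma t)\,dt.
\end{equation}
Now $tS\leq Y$ and $S^2\geq1-2\gamma_wY$. Moreover $Y(T)\geq1/(2\gamma_w)$, because $T\geq1/\gamma_w$. Changing the variable to $Y$ gives
\begin{equation}
\eta_0\geq\frac{0.86}{1.09}\left[1-\frac{\mathcal{F}(\zeta)}{\zeta}-\frac\Gamma\nu\right],\quad\zeta=\sqrt{\frac{\nu}{2\gamma_w}}.
\end{equation}
With $\zeta=1.80$ and $\mathcal{F}(\zeta)=0.347$, the right-hand side is $0.61$ to two digits.

\section{Pulse errors}\label{AppE}
For perfect blockade, a resonant pulse of area $A$ is an SU(2) matrix $I_0$ with the real diagonal element $c_0=\cos(A/2)$. Define $I_{\ell+1}=I_\ell I_\ell'I_\ell$, where the prime shifts all laser phases by $\phi=2\pi/3$. Matrix multiplication gives
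\begin{equation}
c_{\ell+1}=c_\ell^3-c_\ell(1-c_\ell^2)(1+2\cos\phi)=c_\ell^3.
\end{equation}
By the Cayley-Hamilton theorem, $I_\ell^2+1=2c_\ell I_\ell$, which gives the first term of Eq.~(\ref{eps}). For the preparation we use $I_\ell$ once, with an error of at most $\sqrt2|c_\ell|$ up to a phase.

For a finite blockade, let $\psi_0(t)$ be the perfectly blockaded solution during one rectangular pulse. Let $H_L$ be the laser coupling and $H_{21}$ its part that leads from one Rydberg excitation to two. The part leading from $j-1$ to $j$ excitations has norm at most $\sqrt j\,\Omega_c/2$. The correction $\psi_1=-\hat V^{-1}H_{21}\psi_0$ therefore has norm at most $\Omega_c/(\sqrt2V)$.

The sum $\psi_0+\psi_1$ solves the Schr\"odinger equation up to the residual $H_L\psi_1-i\dot\psi_1$, whose norm is at most $(\sqrt5+1)\Omega_c^2/(2\sqrt2V)$. We integrate this over the duration $A/\Omega_c$ and add $\|\psi_1\|$ at both ends. The error of one pulse is then at most $(\sqrt2+1.15A)\Omega_c/V$. A kick contains $2\cdot3^\ell$ such pulses, which gives the second term of Eq.~(\ref{eps}).

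The joint evolution of atoms and field cannot increase the norm of a difference of states, so the errors of successive operations at most add. The ideal state contains no two-photon component. This gives the bounds stated in section~\ref{Imperfect}.

\end{document}
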